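\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\spr}{spr}

\begin{document}

\title[The stochastic pantograph equation]
{The stochastic pantograph equation:\\ exact mean square asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic pantograph equation is the linear It\^o equation whose drift and diffusion depend on the solution at the times $t$ and $qt$, where $0<q<1$. The known results give upper bounds for its mean square and sufficient conditions for its stability. We determine the growth rate of the mean square for all values of the coefficients, and show that mean square stability is equivalent to an explicit inequality involving an infinite product in $q$. A necessary and sufficient condition is also obtained for systems with a general unbounded delay of asymptotically constant slope.
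\end{abstract}

\maketitle

\section{Introduction}

The pantograph equation $\dot x(t)=ax(t)+bx(qt)$, with $0<q<1$, is the prototype of a differential equation with unbounded delay. Its asymptotic behaviour has been understood since the work of Kato and McLeod \cite{KM}. For $a<0$ and $b\ne0$ the solutions grow or decay at the rate $t^\kappa$, where $|b|q^\kappa=|a|$. Stability is therefore decided by the inequality $|b|<-a$, whatever the value of $q$.

The \emph{stochastic pantograph equation} is
\begin{equation}\label{eq.sp}
dX(t)=\big(aX(t)+bX(qt)\big)\,dt+\big(\sigma X(t)+\rho X(qt)\big)\,dW(t)\qquad\text{for }t\ge0,
\end{equation}
with real coefficients $a,b,\sigma,\rho$. It goes back to Baker and Buckwar \cite{BB} and is the basic test equation for stochastic systems with unbounded delay. We are concerned with the stochastic counterpart of the theorem of Kato and McLeod: how fast does $\E X(t)^2$ grow, and for which coefficients does it tend to zero?

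The closest earlier work is that of Appleby and Buckwar \cite{AB}, which has circulated since 2003. They bound the mean square from above by a power of $t$ when $2a+\sigma^2<0$, and show that it tends to zero if
\begin{equation}\label{eq.AB}
2a+\sigma^2+\rho^2+2|b+\sigma\rho|<0 .
\end{equation}
They find the exact exponent of the first moment when $\rho=0$ and $b>0$, and make a conjecture about the pure delay equation $a=\sigma=0$. Sufficient conditions for stability have since been given for many generalisations of \eqref{eq.sp}; see for instance \cite{MHM,SLL,WHY}. Characterisations are known when the noise enters the pantograph equation additively \cite{AL}. For multiplicative noise they are known for autonomous equations with bounded delay, both scalar \cite{AMR} and multidimensional \cite{AT,Br}. For \eqref{eq.sp} itself we know of no exact mean square rate or stability region in the literature.

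In this article we find both. Apart from three trivial cases, $\E X(t)^2\to0$ if and only if $|b|<-a$ and
\begin{equation}\label{eq.crit}
(\sigma^2+\rho^2)P_q(\beta^2)+2\sigma\rho\,\frac{P_q(\beta^2)-1}{\beta}<-2a ,
\end{equation}
where
\[
\beta:=-\frac ba,\qquad P_q(z):=\prod_{j=0}^\infty\frac{1-q^{2j+1}z}{1-q^{2j}z},
\]
and the fraction in \eqref{eq.crit} is read as $0$ if $\beta=0$. Thus the stability region depends on $q$, unlike the deterministic one and unlike \eqref{eq.AB}. This follows from a trichotomy, Theorem~\ref{th.main}, which gives the growth rate in all cases. We also prove the conjecture of Appleby and Buckwar in the mean square sense, and extend the criterion to systems and to other unbounded delays.

The proof starts from a device of Appleby, Mao and Riedle \cite{AMR}: the mean square of the diffusion coefficient obeys a closed Volterra equation with a non-negative kernel. For \eqref{eq.sp} this equation is not of convolution type. However, the resolvent is a sum of pulses located at the times $t,qt,q^2t,\dots$, which become orthogonal as $t\to\infty$. This leads to a perturbed renewal equation in the variable $\log t$, whose weights can be computed in closed form.

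\section{Preliminaries}

By linearity we may take $X(0)=1$. Until the end of Section~3 we assume that
\begin{equation}\label{eq.ass}
\text{none of the pairs }(\sigma,\rho),\ (b,\rho),\ (a+b,\sigma+\rho)\text{ equals }(0,0).
\end{equation}
In the excluded cases $X$ is, respectively, deterministic, a geometric Brownian motion, or constant. The letters $C$ and $c$ denote positive constants which may change from line to line, and $\norm{\cdot}_p$ is the norm of $L^p(\R)$.

We begin with the deterministic equation. Its \emph{resolvent} is defined for $t,s\ge0$ by $r(t,s)=0$ if $t<s$ and
\[
r(t,s)=1+\int_s^t\big(ar(u,s)+br(qu,s)\big)\,du\qquad\text{if }t\ge s .
\]
The solution with initial value $1$ is the entire function $x(t)=r(t,0)$. Define functions on $\R$ by $p_{-1}=0$ and
\begin{equation}\label{eq.pk}
p_0(v)=e^{av}\one_{\{v\ge0\}},\qquad p_k(v)=\int_0^\infty e^{au}\,b\,p_{k-1}(v-q^ku)\,du\quad(k\ge1),
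\end{equation}
and put $\gamma_k:=\sigma p_k+\rho p_{k-1}$. Solving $r(t,s)=p_0(t-s)+b\int_0^te^{a(t-u)}r(qu,s)\,du$ by successive approximation gives
\begin{equation}\label{eq.series}
\begin{split}
r(t,s)&=\sum_{k\ge0}p_k(q^kt-s),\\
K(t,s):=\sigma r(t,s)+\rho r(qt,s)&=\sum_{k\ge0}\gamma_k(q^kt-s).
\end{split}
\end{equation}
We have $\gamma_1(0)=\rho$, and $\gamma_1'(0+)=\sigma b/q$ if $\rho=0$. Hence, by \eqref{eq.ass}, $\gamma_1$ does not vanish identically on $[0,1]$.

For $a<0$ we define the \emph{characteristic function} of \eqref{eq.sp} by
\[
H(z):=\sum_{k\ge0}\norm{\gamma_k}_2^2\,z^k\qquad\text{for }z\ge0 .
\]
The time change $t\mapsto t/|a|$ replaces $(a,b,\sigma,\rho)$ by $(-1,\beta,\sigma|a|^{-1/2},\rho|a|^{-1/2})$ and does not alter $H$. In proofs we may therefore take $a=-1$.

Let $(u_k)_{k\ge0}$ be Borel functions vanishing on $(-\infty,0)$. We say that $(u_k)$ \emph{has rate} $\lambda>0$ if, for $v\ge0$ and all integers $n\ge1$,
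\[
|u_k(v)|\le C\lambda^ke^{-v}\quad\text{for all }k,\qquad |u_k(v)|\le C_n\lambda^kv^n\quad\text{for }k>n .
\]

\begin{lemma}\label{le.H}
Let $a<0$. Put $\lambda=|\beta|$ if $\sigma b\ne\rho a$, and $\lambda=q|\beta|$ if $\sigma b=\rho a$.
\begin{enumerate}
\item[(a)] The series $H$ has radius of convergence $\lambda^{-2}\in(0,\infty]$, and on $[0,\lambda^{-2})$ it increases strictly from $\sigma^2/(2|a|)$ to $\infty$. For $\beta^2z<1$,
\begin{equation}\label{eq.H}
H(z)=\frac1{2|a|}\left((\sigma^2+\rho^2z)P_q(\beta^2z)+2\sigma\rho\,\frac{P_q(\beta^2z)-1}{\beta}\right).
\end{equation}
If $\sigma b=\rho a$, then for $\lambda^2z<1$,
\begin{equation}\label{eq.Hdeg}
H(z)=\frac{\sigma^2}{|a|}\Bigg(1-\frac12\prod_{j=0}^\infty\frac{1-q^{2j+1}\beta^2z}{1-q^{2j+2}\beta^2z}\Bigg).
\end{equation}
\item[(b)] If $a=-1$ and $b\neq0$, then $(p_k)$ has rate $|b|$, $(\gamma_k)$ has rate $\lambda$, and the total variation of $\gamma_k$ is $O(\lambda^k)$. If $a=-1$ and $b=0$, this holds with any positive number in place of $|b|$ and $\lambda$.
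\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=-1$, so that $\beta=b$. If $b=0$, then $\rho\ne0$, $\gamma_0=\sigma p_0$, $\gamma_1=\rho p_0$ and the other $\gamma_k$ vanish, so that all assertions are clear. Let $b\ne0$.

Take independent standard exponential variables $\zeta_j$ and put $R_k=\sum_{j=1}^kq^j\zeta_j$. By \eqref{eq.pk}, $p_k=b^k\pi_k$, where $\pi_k$ is the density of $\zeta_0+R_k$. Thus
\[
\pi_k(v)=e^{-v}\,\E\big[e^{R_k};R_k\le v\big],\qquad \E e^{R_k}\le\prod_{j\ge1}(1-q^j)^{-1}<\infty .
\]
It follows that $\pi_k(v)\le Ce^{-v}$, that the $\pi_k$ have uniformly bounded variation, and that $\pi_k(v)\le\PP(R_k\le v)\le C_nv^n$ for $k\ge n$. Splitting off the summand $q^k\zeta_k$, respectively $\zeta_0$, we obtain for $k\ge1$, almost everywhere,
\begin{equation}\label{eq.pi}
q^k\pi_k'=\pi_{k-1}-\pi_k,\qquad \pi_k'=q^{-1}\pi_{k-1}(\cdot/q)-\pi_k .
\end{equation}
By the second identity the three bounds for $\pi_k$ also hold for $\pi_k'$, the last one for $k>n$. By the first, $\pi_k$ converges uniformly and in $L^2$ to a continuous probability density $\pi_\infty$.

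If $\rho\ne-\sigma b$, then $b^{-k}\gamma_k=\sigma\pi_k+\rho b^{-1}\pi_{k-1}\to(\sigma+\rho/b)\pi_\infty$. If $\rho=-\sigma b$, then $\sigma\neq0$ and
\[
(qb)^{-k}\gamma_k=-\sigma\pi_k'\to\sigma\big(\pi_\infty-q^{-1}\pi_\infty(\cdot/q)\big).
\]
The two densities on the right have different means. So in both cases the $L^2$-limit is not zero. This proves (b) and the first sentence of (a).

By Plancherel's theorem $2\pi\norm{\pi_k}_2^2=\int_\R f_k$, where $f_k(\omega)=\prod_{j=0}^k(1+q^{2j}\omega^2)^{-1}$. From $(1+q^{2k}\omega^2)f_k(\omega)=f_{k-1}(\omega)$ and $(1+\omega^2)f_k(\omega)=f_{k-1}(q\omega)$ we get
\[
(1-q^{2k})f_k(\omega)=f_{k-1}(\omega)-q^{2k}f_{k-1}(q\omega).
\]
Integrating this, and integrating the first identity in \eqref{eq.pi} against $\pi_k$, we find
\begin{equation}\label{eq.norms}
\norm{\pi_k}_2^2=\frac12\prod_{j=1}^k\frac{1-q^{2j-1}}{1-q^{2j}},\qquad \int_\R\pi_k\pi_{k-1}=\norm{\pi_k}_2^2\quad(k\ge1).
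\end{equation}
(The limit $k\to\infty$ of the first formula is an integral of Ramanujan \cite{Ra}.) The $q$-binomial theorem \cite[(1.3.2)]{GR} gives $\sum_k\norm{\pi_k}_2^2z^k=\frac12P_q(z)$ for $|z|<1$. Expanding $\norm{\gamma_k}_2^2$ now yields \eqref{eq.H}. For $\rho=-\sigma b$ this reduces to \eqref{eq.Hdeg}, which extends to $\lambda^2z<1$ by analyticity.
\end{proof}

The next lemma expresses the asymptotic orthogonality of the terms in \eqref{eq.series}. We write $t_k:=q^kt$ and $L:=4(1-q)^{-2}$. The intervals $J_k:=[t_k-\sqrt{t_k},t_k]$ with $t_k\ge L$ are pairwise disjoint and do not contain $0$.

\begin{lemma}\label{le.orth}
Let $(u_k)$ have rate $\lambda=q^{-\alpha}$, and put
\[
U(t,s)=\sum_{k\ge0}u_k(t_k-s),\qquad U^\flat(t,s)=\sum_{k:\,t_k\ge L}u_k(t_k-s)\one_{J_k}(s).
\]
Then for every $\theta\in\R$, as $t\to\infty$,
\[
U(t,0)^2+\int_0^\infty\big(U(t,s)-U^\flat(t,s)\big)^2(1+s)^\theta\,ds=O(t^{2\alpha}).
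\]
\end{lemma}

\begin{proof}
Note that $\lambda^k=t^\alpha t_k^{-\alpha}$. Fix an integer $n>|\alpha|$ and let $t$ be so large that $t_n\ge L$. If $t_k<L$, the $k$th term of $U-U^\flat$ vanishes for $s>L$ and is bounded by $Ct^\alpha t_k^{n-\alpha}$ for $s\ge0$. If $t_k\ge L$, it vanishes for $s>t_k$ and is bounded by $Ct^\alpha t_k^{-\alpha}e^{-\sqrt{t_k}}$. By the triangle inequality the square root of the left-hand side is at most
\[
Ct^\alpha\Bigg(\sum_{t_k<L}t_k^{n-\alpha}+\sum_{t_k\ge L}t_k^{|\alpha|+|\theta|+1}e^{-\sqrt{t_k}}\Bigg).
\]
Both sums are bounded in $t$, because $(t_k)$ is a geometric sequence.
\end{proof}

Let $W$ be a Wiener process with respect to a filtration $(\mathcal F_t)$. Equation \eqref{eq.sp} has a unique strong solution, which is continuous in mean square; see \cite{BB,AB}. With $Y(t):=\sigma X(t)+\rho X(qt)$ we have
\begin{equation}\label{eq.voc}
X(t)=x(t)+\int_0^tr(t,s)Y(s)\,dW(s)\qquad\text{for }t\ge0 .
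\end{equation}
Indeed, by the stochastic Fubini theorem the difference of the two sides solves the deterministic pantograph equation with initial value $0$.

\section{Stability}

Put $m(t):=\E X(t)^2$ and $y(t):=\E Y(t)^2$. The following equations are the analogue of those found for bounded delay in \cite[Theorem 3.1]{AMR}.

\begin{theorem}\label{th.volt}
The functions $m$ and $y$ are positive on $(0,\infty)$, and for $t\ge0$
\begin{align}
m(t)&=r(t,0)^2+\int_0^tr(t,s)^2y(s)\,ds,\label{eq.m}\\
y(t)&=K(t,0)^2+\int_0^tK(t,s)^2y(s)\,ds.\label{eq.y}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{eq.voc}, $Y(t)=K(t,0)+\int_0^tK(t,s)Y(s)\,dW(s)$, and It\^o's isometry gives both equations. The entire function $K(\cdot,0)$ has value $\sigma+\rho$ and derivative $(\sigma+q\rho)(a+b)$ at $0$. By \eqref{eq.ass} these are not both zero, so $y>0$ outside a discrete set. For $qt<s\le t$ we have $r(t,s)=e^{a(t-s)}$ and $K(t,s)=\sigma e^{a(t-s)}$. If $\sigma=0$, then $K(t,s)=\rho e^{a(qt-s)}\neq0$ for $q^2t<s\le qt$. Hence both integrals are positive for $t>0$.
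\end{proof}

To analyse \eqref{eq.y} we need a renewal theorem on the logarithmic time scale. We call a function $\Phi:(0,\infty)\to(0,\infty)$ \emph{log-periodic} if it is continuous and $\Phi(qt)=\Phi(t)$ for all $t$. Such a function is bounded away from $0$ and $\infty$.

\begin{lemma}\label{le.ren}
Let $h_k\ge0$, $k\ge0$, vanish on $(-\infty,0)$, and let the masses $\mu_k=\int h_k$ satisfy $\sum_k\mu_k=1$ and $\mu_1>0$. Suppose that, for some $\eta<1$, $h_k(v)\le C\eta^ke^{-v}$ and $h_k$ has total variation at most $C\eta^k$. Let $w$ be continuous on $[0,\infty)$, positive on $(0,\infty)$, and satisfy
\[
w(t)=f(t)+\int_0^tQ(t,s)w(s)\,ds .
\]
Here $f,Q\ge0$, $Q(t,\cdot)$ vanishes outside $[0,t]$, and for some $\delta>0$
\begin{equation}\label{eq.close}
f(t)+\int_\R\Big|Q(t,s)-\sum_{k\ge0}h_k(q^kt-s)\Big|\,ds=O(t^{-\delta})\qquad\text{as }t\to\infty .
\end{equation}
Then $w(t)\sim\Psi(t)$ as $t\to\infty$ for a log-periodic function $\Psi$.
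\end{lemma}

\begin{proof}
Let $(N,V)$ have the law $\PP(N=k,V\in dv)=h_k(v)\,dv$. The sum in \eqref{eq.close} is the density of $q^Nt-V$. Both $N$ and $V$ have exponential tails. After decreasing $\delta$ we may thus assume that
\begin{equation}\label{eq.tails}
\PP(q^Nt-V\le\sqrt t\,)=O(t^{-\delta}),\qquad C_1:=2\,\E\big[q^{-\delta N}(1+V)^\delta\big]<\infty .
\end{equation}

We first show that $w$ is bounded above and below. Up to errors $O(t^{-\delta})$, the kernel $Q(t,\cdot)$ gives mass $\mu_0<1$ to $(qt,t]$, mass $1-\mu_0$ to $[1,qt]$, and no mass to $[0,1)$. Let $M(t)=\max\{1,\max_{[0,t]}w\}$ and $I(t)=\min_{[1,t]}w>0$. For large $t$ and $s\in[qt,t]$,
\begin{align*}
w(s)&\le(\mu_0+Ct^{-\delta})M(t)+(1-\mu_0)M(qt),\\
w(s)&\ge\mu_0I(t)+(1-\mu_0-Ct^{-\delta})I(qt).
\end{align*}
Hence $M(t)\le(1+Ct^{-\delta})M(qt)$ and $I(t)\ge(1-Ct^{-\delta})I(qt)$. Iteration gives $\sup M<\infty$ and $\inf I>0$.

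Next we remove the shift $V$. Extend $w$ by zero to $\R$ and put $\Pi\phi(t)=\E\phi(q^Nt-V)$ and $\chi(t)=\max\{1,t\}^{-\delta}$. By \eqref{eq.close}, $|w-\Pi w|\le C\chi$. Since $\max\{1,q^Nt-V\}\ge q^Nt/(1+V)$, we have $\Pi\chi\le C_1\chi$. The function $\Pi w$ is Lipschitz, because $w$ is bounded and the variations of the $h_k$ are summable. Moreover, $\Pi$ multiplies Lipschitz constants by at most $\E q^N<1$. From $w=\Pi^nw+\sum_{i<n}\Pi^i(w-\Pi w)$ we deduce, for $s,s'\ge\sqrt t\ge1$ and $n\ge1$,
\[
|w(s)-w(s')|\le C(\E q^N)^n|s-s'|+CC_1^nt^{-\delta/2}.
\]
With $n=\lceil c\log t\rceil$ and $c$ small, this is at most $C(1+|s-s'|)t^{-\eps}$ for some $\eps\in(0,\delta)$. Taking $s=q^Nt$ and $s'=q^Nt-V$ and using \eqref{eq.tails}, we arrive at
\[
w(t)=\sum_{k\ge0}\mu_kw(q^kt)+O(t^{-\eps}).
\]

Consequently the functions $w_n(u)=w(q^{-n}u)$, $u\in[1,1/q]$, satisfy $w_n=\sum_{k=0}^n\mu_kw_{n-k}+e_n$, where the $e_n$ are continuous and $\sum_n\max|e_n|<\infty$. Thus $w_n=\sum_{k=0}^n\tau_{n-k}e_k$, where $(\tau_n)$ is the renewal sequence of $(\mu_k)$. This law is aperiodic, so the discrete renewal theorem \cite[Chapter XIII]{Fe} gives $\tau_n\to(\sum_kk\mu_k)^{-1}$. Hence $w_n$ converges uniformly. The limit is continuous, takes the same value at both endpoints, and is positive because $\inf I>0$.
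\end{proof}

If $2a+\sigma^2<0$, then $H(0)<1$, and by Lemma~\ref{le.H} there is exactly one $\theta\in\R$ with
\begin{equation}\label{eq.theta}
H(q^\theta)=1 .
\end{equation}
Recall that for $a<0$ and $b\ne0$ the deterministic exponent $\kappa$ is defined by $|\beta|q^\kappa=1$. Thus $\beta^2q^\theta<1$ means $\theta>2\kappa$.

\begin{theorem}\label{th.main}
Assume \eqref{eq.ass}. As $t\to\infty$, the solution of \eqref{eq.sp} behaves as follows.
\begin{enumerate}
\item[(a)] If $2a+\sigma^2<0$, there is a log-periodic function $\Phi$ such that
\[
\E X(t)^2\sim\begin{cases}
t^\theta\,\Phi(t)&\text{if }\beta^2q^\theta<1,\\
t^\theta\log t\;\Phi(t)&\text{if }\beta^2q^\theta=1,\\
t^{2\kappa}\,\Phi(t)&\text{if }\beta^2q^\theta>1,
\end{cases}
\]
with $\theta$ given by \eqref{eq.theta}. If $\sigma b\ne\rho a$, the first alternative holds.
\item[(b)] If $2a+\sigma^2=0$, then
\[
\log\E X(t)^2\sim\frac{j\,(\log t)^2}{2\log(1/q)},
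\]
where $j=2$ if $a=0$ and $b\neq0$, and $j=1$ otherwise.
\item[(c)] If $2a+\sigma^2>0$, then $e^{-(2a+\sigma^2)t}\,\E X(t)^2$ converges to a finite positive limit.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a) let $a=-1$. By Lemma~\ref{le.H}, $(\gamma_k)$ has a rate $\lambda=q^{-\alpha}$ with $\eta:=\lambda^2q^\theta<1$, that is, $2\alpha<\theta$. The same lemma gives the last sentence of (a). We apply Lemma~\ref{le.ren} to \eqref{eq.y} with
\[
w(t)=\frac{y(t)}{(1+t)^\theta},\qquad Q(t,s)=K(t,s)^2\Big(\frac{1+s}{1+t}\Big)^\theta,\qquad h_k=q^{k\theta}\gamma_k^2 ,
\]
and $f(t)=(1+t)^{-\theta}K(t,0)^2$. Here $\sum_k\mu_k=H(q^\theta)=1$, and only \eqref{eq.close} remains to be verified.

Define $Q^\flat$ like $Q$, with $K^\flat$ in place of $K$. For $s\in J_k$ we have $(1+s)^\theta(1+t)^{-\theta}=q^{k\theta}(1+O(t_k^{-1/2}))$. As the $J_k$ are disjoint,
\[
\int_\R\Big|Q^\flat(t,s)-\sum_kh_k(t_k-s)\Big|\,ds\le C\sum_k\eta^k\min\{1,t_k^{-1/2}\}\le Ct^{-\delta}\sum_k(\eta q^{-\delta})^k ,
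\]
and the last sum is finite for small $\delta>0$. In particular $\int Q^\flat(t,s)\,ds$ is bounded. By Lemma~\ref{le.orth} and the Cauchy--Schwarz inequality,
\[
f(t)+\int_\R|Q(t,s)-Q^\flat(t,s)|\,ds=O(t^{\alpha-\theta/2}).
\]
This proves \eqref{eq.close}. Hence $y(t)\sim t^\theta\Psi(t)$ for a log-periodic $\Psi$, and $y(s)\le C(1+s)^\theta$ for $s\ge0$.

Let $\nu$ be the sum of the unit mass at $0$ and the measure $y(s)\,ds$ on $[0,\infty)$. By \eqref{eq.m}, $m(t)=\int r(t,\cdot)^2\,d\nu$. Lemma~\ref{le.orth} gives $\int(r-r^\flat)^2\,d\nu=O(t^{2\kappa})$, where $\kappa$ may be any real number if $b=0$. Since $\Psi(t_k)=\Psi(t)$ and $\Psi$ is uniformly continuous as a function of $\log t$,
\begin{align*}
\int r^\flat(t,\cdot)^2\,d\nu&=\sum_{t_k\ge L}\int_0^{\sqrt{t_k}}p_k(v)^2y(t_k-v)\,dv\\
&=t^\theta\sum_{t_k\ge L}(b^2q^\theta)^k\big(\norm{\pi_k}_2^2\,\Psi(t)+\eps_k(t)\big).
\end{align*}
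The errors $\eps_k(t)$ are bounded, and tend to zero as $t_k\to\infty$, uniformly in $k$. If $b^2q^\theta<1$, the last sum is asymptotic to $\frac12P_q(b^2q^\theta)\Psi(t)$. If $b^2q^\theta=1$, it is asymptotic to $\norm{\pi_\infty}_2^2\Psi(t)\log t/\log(1/q)$. In both cases $r-r^\flat$ is negligible in $L^2(\nu)$, and the first two alternatives follow.

Let $b^2q^\theta>1$ and write $t=q^{-n}u$ with $u\in[1,1/q]$. Then
\[
b^{-n}r(t,s)=\sum_{i\ge-n}b^i\pi_{n+i}(q^iu-s).
\]
For $i\le0$ the $i$th term has $L^2(\nu)$-norm at most $C(b^2q^\theta)^{i/2}$. For $i>0$ and $n\ge l$ the norm is at most $C(|b|q^l)^i$, where $l$ is a fixed positive integer with $|b|q^l<1$. These bounds are summable over $i\in\mathbb Z$. So, as $n\to\infty$, the sum converges in $L^2(\nu)$, uniformly in $u$, to
\[
r_\infty(u,s)=\sum_{i\in\mathbb Z}b^i\pi_\infty(q^iu-s).
\]
This function is continuous in $s$. It is not identically zero, because $b^{-i}r_\infty(u,q^iu-v)\to\pi_\infty(v)$ as $i\to-\infty$. Thus $t^{-2\kappa}m(t)$ converges, uniformly in $u$, to the positive limit $u^{-2\kappa}\int r_\infty(u,\cdot)^2\,d\nu$. This proves (a).

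In the remaining cases we use It\^o's formula, which gives
\begin{equation}\label{eq.ito}
m'(t)=(2a+\sigma^2)m(t)+2(b+\sigma\rho)\E[X(t)X(qt)]+\rho^2m(qt).
\end{equation}

In case (b) we have $a\le0$. Let $M(t)=\max_{[0,t]}m$. From
\[
\E[X(t)\mid\mathcal F_{qt}]=e^{a(1-q)t}X(qt)+b\int_{qt}^te^{a(t-u)}X(qu)\,du
\]
we get $|\E[X(t)X(qt)]|\le C(1+t)^{j-1}M(qt)$. By \eqref{eq.ito}, $M(t)\le Ct^jM(qt)$ for $t\ge1$, and iteration gives the upper bound.

For the lower bound suppose first that $j=1$. We claim that for every small $\eps>0$ there is $c>0$ such that
\begin{equation}\label{eq.low}
z(t)\ge ct\min\{z(s):(1-2\eps)qt\le s\le qt\}\qquad\text{for large }t,
\end{equation}
where $z=m$ if $\sigma=0$ and $z=y$ if $\sigma\ne0$. If $\sigma=0$, then $a=b=0$ and the claim follows from $m'(t)=\rho^2m(qt)$. If $\sigma\ne0$, let $z_*$ be the minimum in \eqref{eq.low}, and put
\[
\phi(\tau)=\sigma^2\int_{(1-\eps)t}^\tau e^{-\sigma^2(\tau-s)}y(s)\,ds\qquad\text{for }(1-\eps)t\le\tau\le t .
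\]
This is the contribution of $[(1-\eps)t,\tau]$ to the integral in \eqref{eq.y} at time $\tau$. The interval $[q\tau-1,q\tau]$ contributes at least $cz_*$, because $K(\tau,q\tau-v)\to\gamma_1(v)$ uniformly for $v\in[0,1]$. So $\phi'=\sigma^2(y-\phi)\ge cz_*$, and $y(t)\ge\phi(t)\ge c\eps tz_*$, as claimed. Iterating \eqref{eq.low} gives
\[
\liminf_{t\to\infty}\frac{\log z(t)}{(\log t)^2}\ge\frac1{2\,|\log((1-2\eps)q)|}.
\]
Now let $\eps\to0$, and note that $m(t)\ge c\min_{[t-1,t]}y$ for large $t$ by \eqref{eq.m}.

If $j=2$, then $p_k(v)=b^kq^{-k(k+1)/2}v^k/k!$ for $v\ge0$. Choose $k$ with $1\le t_k<1/q$. On $(qt_k,t_k)$ the function $r(t,\cdot)$ is a polynomial of degree $k$ with leading coefficient $\pm b^kq^{-k(k+1)/2}/k!$. By the extremal property of the Legendre polynomials, a monic polynomial of degree $k$ has $L^2$-norm at least $c^{k+1}$ on this interval. As $y$ is bounded below on $[q,1/q]$, \eqref{eq.m} yields $\log m(t)\ge k^2\log(1/q)-O(k\log k)$. Since $k\sim\log t/\log(1/q)$, this completes (b).

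In case (c) put $\Lambda=2a+\sigma^2$ and $z(t)=e^{-\Lambda t}m(t)$. By \eqref{eq.ito} and the Cauchy--Schwarz inequality, $|z'(t)|\le Ce^{-\Lambda(1-q)t/2}\max_{[0,t]}z$. Hence $z$ is bounded, by Gronwall's lemma, and converges. It remains to see that the limit is positive.

If $\sigma\ne0$, then by \eqref{eq.y} the function $w(t)=e^{-\Lambda t}y(t)$ obeys
\[
w(t)\ge\int_0^{(1-q)t}\sigma^2e^{-\sigma^2v}w(t-v)\,dv .
\]
Splitting the integral at $v=1$, we find that $I(t)=\min_{[1,t]}w$ satisfies $I(t)\ge(1-Ce^{-ct})I(t-1)$ for large $t$. So $\inf I>0$, and \eqref{eq.m} gives $m(t)\ge ce^{\Lambda t}$.

If $\sigma=0$, then $\Lambda=2a>0$. The function $\phi(t)=e^{-a(t-s)}r(t,s)$ satisfies $\phi(t)=1+b\int_s^te^{-a(1-q)u}\phi(qu)\,du$ for $t\ge s$. Choose $S$ with $|b|\int_S^\infty e^{-a(1-q)u}du\le\frac13$. For $t\ge s\ge S$ we get first $|\phi|\le\frac32$ and then $\phi(t)\ge\frac12$. The interval $[S,S+1]$ in \eqref{eq.m} therefore contributes at least $ce^{2at}$.
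\end{proof}

The stability region can now be read off.

\begin{corollary}\label{co.stab}
Assume \eqref{eq.ass}. Then $\E X(t)^2\to0$ as $t\to\infty$ if and only if $|b|<-a$ and \eqref{eq.crit} holds. If $|b|<-a$ and the two sides of \eqref{eq.crit} are equal, then $\E X(t)^2$ is asymptotic to a log-periodic function.
\end{corollary}

\begin{proof}
By Theorem~\ref{th.main}, $m(t)\to0$ if and only if $2a+\sigma^2<0$, $|\beta|<1$ and $\theta<0$. Let $|b|<-a$. Then \eqref{eq.crit} reads $H(1)<1$, by \eqref{eq.H}. As $H$ is strictly increasing, this holds if and only if $H(0)<1$, that is $2a+\sigma^2<0$, and $\theta<0$. Likewise $H(1)=1$ leads to the first alternative of (a) with $\theta=0$.
\end{proof}

\begin{remark}
Let $2a+\sigma^2<0$ and $b\ne0$. If $\sigma b\neq\rho a$, then $\theta>2\kappa$: noise of any intensity raises the exponent strictly above its deterministic value. If $\sigma b=\rho a$, the diffusion coefficient is a multiple of the drift and there is a threshold. Evaluating \eqref{eq.Hdeg} at $z=\beta^{-2}$ shows that the exponent equals $2\kappa$ as long as
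\[
\sigma^2\Bigg(1-\frac12\prod_{j\ge1}\frac{1-q^{2j-1}}{1-q^{2j}}\Bigg)\le|a| ,
\]
and exceeds $2\kappa$ otherwise. The logarithmic factor appears exactly at the threshold.
\end{remark}

For the pure delay equation part (b) can be sharpened. Let $a=0$, $b\neq0$, $\ell=\log(1/q)$ and
\[
\psi(t)=\frac{t^{1/2+1/\ell}}{\log t}\Big(\frac t{\log t}\Big)^{\log(|b|\ell)/\ell}\exp\Big(\frac{(\log t-\log\log t)^2}{2\ell}\Big).
\]
Kato and McLeod proved that $x$ is $O(\psi)$ but not $o(\psi)$; see \cite[Theorem 7]{KM} or \cite[Lemma 2(iii)]{AB}. After that lemma, Appleby and Buckwar conjecture that the stochastic equation with $a=\sigma=0$ inherits this behaviour. In mean square it does.

\begin{proposition}
If $a=\sigma=0$ and $b\rho\ne0$, then $(\E X(t)^2)^{1/2}$ is $O(\psi(t))$ but not $o(\psi(t))$.
\end{proposition}

\begin{proof}
The second assertion follows from $m\ge x^2$. Let $\xi(t)=\sum_nc_nt^n$ solve $\xi'(t)=|b|\xi(qt)$ with $\xi(0)=1$. Then $\xi=O(\psi)$ and $(n+1)c_{n+1}=|b|q^nc_n$. Splitting the series for $t\xi'(t)$ at the least $n$ with $q^nt\le1$ gives $t\xi'(t)\le(n+|b|)\xi(t)$. So $\xi(qt)/\xi(t)=O(t^{-1}\log t)$, and
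\[
Z(t):=2\xi(t)^2\exp\Big(\rho^2\int_0^t\frac{\xi(qs)^2}{\xi(s)^2}\,ds\Big)=O\big(\psi(t)^2\big).
\]
We have $Z'(t)\ge2|b|\sqrt{Z(t)Z(qt)}+\rho^2Z(qt)$, and by \eqref{eq.ito} $m$ satisfies the reverse inequality. Also $m(0)<Z(0)$. At a first time $t$ with $m(t)=Z(t)$ we would have $m'(t)<Z'(t)$, which is impossible. Hence $m<Z$.
\end{proof}

\begin{example}\label{ex.1}
Consider
\[
dX(t)=\big(-X(t)+\tfrac12X(qt)\big)\,dt+\rho X(qt)\,dW(t).
\]
Condition \eqref{eq.AB} guarantees stability for $\rho^2<1$. By Corollary~\ref{co.stab} the exact condition is $\rho^2<2/P_q(\frac14)$. This bound equals $1.64\ldots$ for $q=\frac12$, and tends to $\frac32$ as $q\to0$. For $\rho^2=1.6$ the mean square therefore tends to zero if $q=\frac12$, and to infinity if $q$ is small.
\end{example}

\section{Systems with unbounded delay}

We now consider the system
\begin{equation}\label{eq.sys}
dX(t)=\big(AX(t)+BX(g(t))\big)\,dt+\sum_l\big(F_lX(t)+G_lX(g(t))\big)\,dW_l(t),
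\end{equation}
with real $d\times d$ matrices $A,B,F_l,G_l$ and finitely many independent Wiener processes $W_l$. For large $t$ the function $g$ is assumed to be continuously differentiable and strictly increasing, with
\begin{equation}\label{eq.g}
g(t)\to\infty,\qquad t-g(t)\to\infty,\qquad g'(t)\to q\in[0,1].
\end{equation}
Examples are $\sqrt t$, $qt$ and $t-\sqrt t$. Only large times will matter, so we may take $g$ to be an increasing Lipschitz bijection of $\R$ with $g(t)\le t-1$. Its iterates are denoted by $g^n$. We take the filtered probability space to be large enough to carry an $\R^d$-valued Wiener process $\widetilde W$ independent of the $W_l$.

An \emph{initial segment} at time $s$ is a jointly measurable process $\varphi$ on $[g(s),s]$, not necessarily continuous, which is $\mathcal F_s$-measurable and satisfies $\norm\varphi^2:=\sup_u\E|\varphi(u)|^2<\infty$. The solution is constructed successively on the intervals $[s_n,s_{n+1}]$, where $s_n:=g^{-n}(s)$. We call \eqref{eq.sys} \emph{uniformly asymptotically stable in mean square} if there are $M$, $S$ and $\lambda\in(0,1)$ such that
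\begin{equation}\label{eq.unif}
\E|X(t)|^2\le M\lambda^n\norm\varphi^2\qquad\text{for all }s\ge S,\ n\ge0,\ t\ge s_n
\end{equation}
and all initial segments $\varphi$ at $s$. For $g(t)=qt$ this amounts to $\E|X(t)|^2\le C(t/s)^{-\eps}\norm\varphi^2$ for some $\eps>0$.

Let $A$ be Hurwitz, that is, let all its eigenvalues have negative real part. Define $p_k$ by \eqref{eq.pk} with $A,B$ in place of $a,b$. With $\Gamma(\omega)=(i\omega-A)^{-1}B$, the Fourier transform of $p_k$ is
\begin{equation}\label{eq.four}
\widehat p_k(\omega)=\Gamma(q^k\omega)\cdots\Gamma(q\omega)(i\omega-A)^{-1}.
\end{equation}
Writing $\spr$ for the spectral radius, we put $\varrho=\spr(A^{-1}B)$ if $q<1$, and $\varrho=\max_{\omega\in\R}\spr\Gamma(\omega)$ if $q=1$. For symmetric matrices $V$ let
\[
\mathcal H(V)=\sum_{k\ge0}\sum_l\int_0^\infty\gamma_{kl}(v)V\gamma_{kl}(v)^{\top}dv,\qquad\gamma_{kl}=F_lp_k+G_lp_{k-1}.
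\]
The resolvent of the deterministic part of \eqref{eq.sys} is $r=\sum_kr_k$, where
\[
r_0(t,u)=p_0(t-u),\qquad r_k(\cdot,u)=T^kr_0(\cdot,u),\qquad T\xi(t)=\int_0^\infty e^{A\tau}B\,\xi(g(t-\tau))\,d\tau .
\]
As before, we put $K_l(t,u)=F_lr(t,u)+G_lr(g(t),u)$.

\begin{lemma}\label{le.sys}
Let $A$ be Hurwitz.
\begin{enumerate}
\item[(a)] The function $v\mapsto r_k(t,g^k(t)-v)$ vanishes for $v<0$, is bounded by $C_ke^{-c_kv}$ for all $t$, and converges to $p_k$ in $L^1$ and $L^2$ as $t\to\infty$.
\item[(b)] Let $\varrho<1$. Then the series $\mathcal H$ converges, and the following holds for every sufficiently large $S$. The norms of $r(t,\cdot)$ in $L^1[S,\infty)$ and $L^2[S,\infty)$, and its supremum on $[S,\infty)$, are bounded in $t$. For each $\eps>0$ there is $J$ such that the same three quantities on $[S,g^J(t)]$ are at most $\eps$ for all large $t$. Finally, if $V(\cdot)$ is bounded and measurable with $V(u)\to V$ as $u\to\infty$, then
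\begin{equation}\label{eq.KV}
\mathcal KV(t):=\sum_l\int_S^tK_l(t,u)V(u)K_l(t,u)^\top du\to\mathcal H(V)\qquad\text{as }t\to\infty .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tilde r_k(t,v)=r_k(t,g^k(t)-v)$ and $D=g^k(t)-g^k(t-\tau)$. Then
\[
\tilde r_k(t,v)=\int_0^\infty e^{A\tau}B\,\tilde r_{k-1}(g(t-\tau),v-D)\,d\tau .
\]
Here $0\le D\le C^k\tau$, and $D\to q^k\tau$ as $t\to\infty$. Part (a) follows by induction, with $c_k$ chosen small enough, from the continuity of translations in $L^1$ and $L^2$ and dominated convergence.

For (b) fix $\eta\in(\varrho,1)$. If $q=1$, then $|\Gamma(\omega)^k|\le C\eta^k$ uniformly in $\omega$, since $\Gamma(\R)\cup\{0\}$ is a compact set of matrices with spectral radius below $\eta$. If $q<1$, choose an operator norm in which $|\Gamma(0)|<\eta$. Then $|\Gamma(\omega)|\le\eta$ for small and for large $|\omega|$, so the number of $j$ with $|\Gamma(q^j\omega)|>\eta$ is bounded independently of $\omega$. In both cases \eqref{eq.four} gives $\norm{p_k}_2\le C\eta^k$, so $\mathcal H$ converges. For small $c>0$, \eqref{eq.pk} gives $\int e^{cv}|p_k(v)|\,dv\le C^{k+1}$. Therefore $\norm{p_k}_1\le\sqrt{Rk}\,\norm{p_k}_2+C^{k+1}e^{-cRk}$, which tends to zero as $k\to\infty$ if $R$ is large.

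By (a) we can thus choose $k_0$, and then $S$, such that $|B|\,\norm{r_{k_0}(t,\cdot)}_1\le\frac12$ for $t\ge S$. The operator $T$ preserves the space of bounded functions vanishing on $(-\infty,S)$, and
\[
T^{k_0+1}\xi(t)=\int_\R r_{k_0}(t,u)B\xi(g(u))\,du .
\]
So $\norm{T^k}$ decays geometrically on this space, in the supremum norm. We apply $T^k$ to $r_0(\cdot,u)$ with $u\ge S$, and to $\int_S^\infty r_0(\cdot,u)\xi(u)\,du$ with $|\xi|\le1$. This shows that the supremum and the $L^1$-norm of $r_k(t,\cdot)$ on $[S,\infty)$ decay geometrically in $k$, uniformly in $t$. The same then holds for the $L^2$-norm.

The bounds on $r$ now follow, using (a) for the terms $k<J$ and the fact that $g^k(t)-g^{k+1}(t)\to\infty$. For \eqref{eq.KV}, write $K_l(t,u)=\sum_k\big(F_lr_k(t,u)+G_lr_{k-1}(g(t),u)\big)$ with $r_{-1}=0$. This series converges in $L^2[S,\infty)$ uniformly in $t$. By (a), its $k$th term differs from $\gamma_{kl}(g^k(t)-u)$ by $o(1)$ in $L^2$. As the points $g^k(t)$ tend to infinity and move apart, the diagonal terms in \eqref{eq.KV} give $\mathcal H(V)$ and the mixed terms tend to zero.
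\end{proof}

For autonomous equations with bounded delay, a criterion in terms of the spectral radius of a positive map is given in \cite{Br}. The next theorem provides such a criterion for unbounded delay.

\begin{theorem}\label{th.sys}
Assume \eqref{eq.g}. The system \eqref{eq.sys} is uniformly asymptotically stable in mean square if and only if
\[
A\text{ is Hurwitz},\qquad\varrho<1\qquad\text{and}\qquad\spr\mathcal H<1 .
\]
\end{theorem}

\begin{proof}
Put $Y_l(t)=F_lX(t)+G_lX(g(t))$ and $y(t)=\sum_l\E[Y_l(t)Y_l(t)^\top]$. Let $x$ solve the equation without noise and with the same initial segment, so that
\begin{equation}\label{eq.xsys}
x(t)=r(t,s)\varphi(s)+\int_s^{s_1}r(t,u)B\varphi(g(u))\,du\qquad\text{for }t\ge s.
\end{equation}
Define $f$ like $y$, with $x$ in place of $X$. As in Theorem~\ref{th.volt},
\begin{equation}\label{eq.ysys}
\begin{split}
\E|X(t)|^2&=\E|x(t)|^2+\int_s^t\operatorname{tr}\big(r(t,u)y(u)r(t,u)^\top\big)\,du,\\
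y(t)&=f(t)+\sum_l\int_s^tK_l(t,u)y(u)K_l(t,u)^\top du .
\end{split}
\end{equation}

\emph{Sufficiency.} The matrix $V=\sum_{n\ge0}\mathcal H^n(I)$ is positive definite and $\mathcal H(V)=V-I$. By \eqref{eq.KV} there is $\lambda_0\in(0,1)$ with $\mathcal KV(t)\le\lambda_0V$ for large $t$. Let $\eps\in(0,1)$, take $J$ from Lemma~\ref{le.sys}, let $s$ be sufficiently large, and let $\norm\varphi\le1$. The constants $C$ below do not depend on $\eps$, $s$ or $\varphi$.

By \eqref{eq.xsys} and Lemma~\ref{le.sys}, $\E|x(t)|^2\le C$ for all $t\ge s$, and $\E|x(t)|^2\le C\eps$ for $t\ge s_{J+1}$. Let $y_n$ be the least number such that $y(t)\le y_nV$ for all $t\ge s_n$. As $y$ is locally bounded, \eqref{eq.ysys} gives $y_0\le C/(1-\lambda_0)$. Splitting the second integral in \eqref{eq.ysys} at $g^{J+1}(t)$ gives
\[
y_{n+J+2}\le C\eps+\lambda_0y_n .
\]
So $y_n\le C\eps$ for all $n$ beyond a bound which depends only on $\eps$. We split the first integral in the same way. This shows that $\E|X(t)|^2\le C$ for $t\ge s$, and $\E|X(t)|^2\le C\eps$ for $t\ge s_N$, where $N$ depends only on $\eps$. Choose $\eps$ with $C\eps\le\frac12$. The segment of $X$ at time $s_{N+1}$ then has squared norm at most $\frac12$. Restarting there and iterating, we obtain \eqref{eq.unif}.

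\emph{Necessity.} Assume \eqref{eq.unif}. We first show that the system with $B=G_l=0$ is exponentially stable in mean square. This means that the spectral bound $\alpha$ of $\mathcal LV=A^\top V+VA+\sum_lF_l^\top VF_l$ is negative. Suppose that $\alpha\ge0$. Since $e^{t\mathcal L}$ preserves the cone of positive semidefinite matrices, this cone contains a matrix $V\ne0$ with $\mathcal LV=\alpha V$, by the Perron--Frobenius theorem for cones \cite{SV}.

On $[s,s_1]$ the delayed argument in \eqref{eq.sys} is an arbitrary bounded input, and $s_1-s\to\infty$ as $s\to\infty$. Hence, for every deterministic $\xi$ with $|\xi|\le1$, the solution of
\[
dZ=(AZ+B\xi)\,dt+\sum_l(F_lZ+G_l\xi)\,dW_l,\qquad Z(0)=0,
\]
satisfies $\E|Z(t)|^2\le M$ for all $t\ge0$. Let $Z_0$ be the solution for a constant unit vector $\xi_0$, and let $h>0$. Take $\xi=\pm\xi_0$ on each interval $[ih,(i+1)h)$, $0\le i<n$. The average of $\E[Z(nh)^\top VZ(nh)]$ over all choices of signs equals
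\[
\sum_{i=0}^{n-1}e^{\alpha ih}\;\E[Z_0(h)^\top VZ_0(h)] .
\]
This is bounded in $n$, so $VZ_0(h)=0$ almost surely for every $h$. The drift and diffusion coefficients of $VZ_0$ must then vanish at time $0$. As $\xi_0$ was arbitrary, $VB=0$ and $VG_l=0$ for all $l$. It\^o's formula now gives $\E[X(t)^\top VX(t)]=e^{\alpha(t-s)}\E[\varphi(s)^\top V\varphi(s)]$ for every solution of \eqref{eq.sys}, contradicting \eqref{eq.unif}. Thus $\alpha<0$, and in particular $A$ is Hurwitz.

Next fix $k$, $R>0$ and a measurable $\xi:\R\to\R^d$ with $|\xi|\le\one_{[0,R]}$. For large $t$ put $s=g^k(t)-R$, $\varphi(s)=0$, and $\varphi(g(u))=\xi(g^k(t)-u)$ for $s\le u<s_1$. Then $s_k\le t<s_{k+1}$, so only $r_0,\dots,r_k$ contribute to \eqref{eq.xsys}. By Lemma~\ref{le.sys}(a), $\E X(t)=x(t)\to\int p_k(v)B\xi(v)\,dv$ as $t\to\infty$. So \eqref{eq.unif} implies $\norm{p_kB}_1\le C\lambda^{k/2}$. By \eqref{eq.four}, $\widehat p_k(\omega)B=\Gamma(\omega)^{k+1}$ if $\omega=0$ or $q=1$. Hence $\varrho\le\sqrt\lambda<1$.

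Finally let $s=S$ be large. Add the term $d\widetilde W$ to \eqref{eq.sys}, and let $X$ be the solution with zero initial segment. Then $X=\sum_{n\ge0}X_n$, where $X_n$ is the response to the increments of $\widetilde W$ on $[s_n,s_{n+1}]$. On that interval the delayed terms in the equation for $X_n$ vanish, so $\E|X_n|^2\le C$ there, because $\alpha<0$. After that interval \eqref{eq.unif} applies to $X_n$. By the triangle inequality $\E|X(t)|^2$, and hence $y(t)$, is bounded.

For this solution It\^o's isometry gives $y=\mathcal K(I+y)$, so $y\ge\sum_{n=1}^N\mathcal K^nI$ for every $N$. Letting $t\to\infty$ and using \eqref{eq.KV}, we see that $\sum_{n=1}^N\mathcal H^n(I)$ is bounded in $N$. Thus $\mathcal H^n(I)\to0$. As $\mathcal H$ is a positive map, $\spr\mathcal H<1$.
\end{proof}

In the scalar case the criterion is again explicit. We put $P_0(z)=(1-z)^{-1}$ and $P_1(z)=(1-z)^{-1/2}$.

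\begin{corollary}
Assume \eqref{eq.g}. Equation \eqref{eq.sp} with $g(t)$ in place of $qt$ is uniformly asymptotically stable in mean square if and only if $|b|<-a$ and \eqref{eq.crit} holds with $q=\lim_{t\to\infty}g'(t)$.
\end{corollary}

\begin{proof}
For $a<0$ we have $\varrho=|\beta|$, and $\mathcal H$ is multiplication by $H(1)$. By \eqref{eq.four} each $\pi_k$ depends continuously on $q\in[0,1]$ in $L^2$. So \eqref{eq.norms} extends to $q=0$ and $q=1$, where the $j$th factor of the product becomes $1$ and $(2j-1)/(2j)$, respectively. These products are the Taylor coefficients of $P_0$ and $P_1$. Hence \eqref{eq.H} holds for all $q\in[0,1]$, and Theorem~\ref{th.sys} applies.
\end{proof}

\begin{example}
In Example~\ref{ex.1} replace $qt$ by $g(t)$. For $g(t)=\sqrt t$ the equation is uniformly asymptotically stable in mean square if and only if $\rho^2<\frac32$. For $g(t)=t-\sqrt t$, and also for $g(t)=t-\log t$, the condition is $\rho^2<\sqrt3$.
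\end{example}

\end{document}
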